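\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{proposition}[thm]{PROPOSITION}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\MM}{{\cal M}}
\newcommand{\OO}{{\cal O}}
\newcommand{\FF}{{\cal F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Sp}{\operatorname{Sp}U}

\begin{document}
\title{\bf Locality and Stability Force\\ the Light Cone to be Quadratic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Translation covariant local nets are studied on a space-time of dimension
$d\geq 3$ that carries no metric. Such a net has a convex causal cone $C$,
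outside of which observables commute, and a convex cone $S$ of directions
along which the energy is positive. It is shown that $S=C$ is possible only if
$C$ is the light cone of a Minkowski metric. If the velocities in the two cones
differ by a factor $1+\eps$, then both cones are within $O(\eps)$ of a Minkowski
cone, and the energy-momentum spectrum of the vacuum sector is Lorentz
invariant up to $O(\sqrt\eps)$. The square root cannot be improved. Exact
invariance follows already if the cones touch in $d$ directions in general
position. For $d=3$ a noncommutative net exists if and only if a Minkowski cone
lies between $S$ and $C$. On a manifold, locality and the microlocal spectrum
condition force the cone to be quadratic wherever the two point function is
singular.
\end{abstract}

\section{Introduction}

A considerable part of Lorentz symmetry is a consequence of locality and
positivity of the energy. Borchers and Buchholz \cite{BB} showed that the lower
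boundary of the energy-momentum spectrum is Lorentz invariant even if the
symmetry is broken. This was extended to the whole spectrum in \cite{B1}, and
Bros and Epstein \cite{BE} discussed the consequences for dispersion laws.
Borchers' theorem \cite{B2} gives a structural reason: the modular groups of
wedge algebras act on the translations like boosts. Covariance of the net itself
needs further input \cite{Y}. It follows from the condition of geometric modular
action \cite{BDFS}, and Gaier and Yngvason \cite{GY} proved that for single
component generalized free fields in $d\geq4$ wedge duality is enough.

In all these results the Minkowski light cone is given from the start, as it is
in the derivation of the Lorentz group from the causal order \cite{Z}. It enters
twice, once in locality and once in the spectrum condition. Neither axiom needs a
metric, however. Both make sense for an arbitrary convex cone, and cones that
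are not quadratic are widely studied, for instance in Finsler space-times
\cite{PW}, \cite{M} and in pre-metric electrodynamics \cite{FPS}. In models of
Lorentz violation it is known that causality and stability can conflict
\cite{KL}, and that there can be observers who are slower than the fastest
signals but emit vacuum Cherenkov radiation \cite{RRS}, \cite{FPS}.

Here we ask whether the Minkowski metric itself can be derived from the axioms.
We keep its two roles apart. The {\it causal cone} $C$ bounds the propagation of
signals. The {\it stability cone} $S\subset C$ consists of directions of inertial
observers for whom the energy is positive. The equality $S=C$ says that the
system is stable for every observer who does not outrun the signals. We show
that this is possible only for a quadratic cone, unless all observables commute.
No Lorentz group, isotropy, smoothness of the cone, field equation or particle
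interpretation is assumed.

Exact equality of two velocities in all directions cannot be tested, so we
weaken the hypothesis in two ways. It suffices that the cones touch along $d$
rays in general position. And if they agree only up to a small relative error,
then the metric and the invariance of the spectrum are still obtained, with
errors that we estimate. The second statement is a quantitative form of the
theorems of \cite{BB}, \cite{B1}, \cite{BE} in the vacuum sector, and appears
to be new even for a round cone $C$. Finally, a scaling argument removes
translation invariance from the statement about the cone.

The proofs rest on analytic completion in two variables, in the tradition of
the Jost-Lehmann-Dyson problem \cite{BMS}, \cite{V}. The closest earlier
results on the shape of the cone come from tomography. A distribution of the
form $|x_0|^{1-d}u(\vec x/x_0)$ has the Radon transform of $u$ as its Fourier
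transform. For such homogeneous distributions the case $S=C$ corresponds to
Boman's theorem on Radon transforms supported on the tangent planes of a convex
body \cite{Bo}. The criterion of an intermediate ellipse in the planar case is
due to H\"agg \cite{H}. Commutator functions of local observables are not
homogeneous, and these theorems do not apply to them. We do not use them below.

In short, for $d\geq3$ a local quantum theory that is stable for all causal
observers determines a Minkowski metric up to scale, and one that is nearly so
determines it approximately. The precise statement is Theorem \ref{main}.

\section{Definition of the Setting}

Let $V$ be a real vector space of dimension $d\geq3$. We write $p\cdot x$ for the
pairing of $V^*$ and $V$, and use an auxiliary Euclidean norm, with closed balls
$B_r$ around $0$. A {\it proper cone} is a closed convex cone that has interior
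points and contains no line. The dual of a cone $C$ is
$C^*=\{p:p\cdot x\geq0\ \text{for all}\ x\in C\}$. A {\it Lorentz cone} is a
cone that in suitable linear coordinates equals $V^+_1$, where
\begin{equation}
V_r^+=\{(x_0,\vec x): |\vec x|\leq r x_0\}.
\end{equation}
Its dual is again a Lorentz cone. Lorentz groups are always taken connected.

Let $S\subset C$ be proper cones. An {\it $(S,C)$-net} is an isotonous family of
von Neumann algebras $\MM(\OO)$, indexed by the bounded open sets of $V$,
together with a strongly continuous unitary representation $U$ of $V$, such
that
\begin{itemize}
\item[(a)] $U(x)\MM(\OO)U(x)^*=\MM(\OO+x)$;
\item[(b)] $\MM(\OO_1)$ and $\MM(\OO_2)$ commute if $\OO_1-\OO_2$ does not meet
$C\cup-C$;
\item[(c)] the generator of $t\mapsto U(tx)$ is positive for $x\in S$, i.e.,
the spectrum $\Sp$ lies in $S^*$.
\end{itemize}
We write $B(x)=U(x)BU(x)^*$. The net is {\it noncommutative} if some $\MM(\OO)$ is
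not abelian. It is a {\it vacuum net} if there is an invariant vector $\Omega$
such that the vectors $A\Omega$ with local $A$ are dense. In that case let
$\rho_A$ be the spectral measure of $A\Omega$ for hermitian local $A$. Then
\begin{equation}\label{vac}
\langle\Omega,[A,A(x)]\Omega\rangle=\int e^{ip\cdot x}
\big(d\rho_A(p)-d\rho_A(-p)\big).
\end{equation}
The two terms cannot cancel outside $p=0$, and $\Sp$ is the closure of the union
of the supports of the $\rho_A$. In particular a vacuum net with $U\neq1$ is
noncommutative.

A {\it commutator function} for $(S,C)$ is a Schwartz function
$F(x)=\int e^{ip\cdot x}\tilde F(p)dp$ such that, for some $R,\delta>0$,
\begin{equation}\label{supp}
\supp F\subset(C\cup-C)+B_R,\qquad
\supp\tilde F\subset(S^*\cup-S^*)+B_\delta .
\end{equation}
Let $\FF_\delta$ be the set of these functions for fixed $\delta$ and arbitrary
$R$. The pair $(S,C)$ is {\it admissible} if it has a nonzero commutator
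function. The Fourier transformation maps the commutator functions for $(S,C)$
onto those for $(C^*,S^*)$.

A tempered distribution $F_0$ satisfying (\ref{supp}) is a limit of commutator
functions $(hF_0)*g$, where $\tilde h$ and $g$ are smooth approximate delta
functions with small supports. The supports of $F_0$ and $\tilde F_0$ grow by
arbitrarily little in this process, and each of their points is a limit of
points in the supports of the approximants. We call this {\it regularization}.

\begin{lm}\label{adm}
(i) If a noncommutative $(S,C)$-net exists, then $(S,C)$ is admissible.

(ii) If $(S,C)$ is admissible and a subspace $V'$ meets $\inte S$, then
$(S\cap V',C\cap V')$ is admissible in $V'$.
\end{lm}
\begin{proof}
(i) Choose local $A,B$ and vectors $\psi,\phi$ with compact spectral supports
such that $F_0(x)=\langle\psi,[A,B(x)]\phi\rangle$ is nonzero at $x=0$. The first
inclusion in (\ref{supp}) follows from locality. The two terms of the commutator
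have their spectra within a bounded distance of $S^*$ and $-S^*$ respectively.
Now regularize.

(ii) Let $F(a)\neq0$ and restrict $F(a+\cdot)$ to $V'$. The Fourier transform of
the restriction is an integral over the fibres of $V^*\to V'^*$, and this map
takes $S^*$ into $(S\cap V')^*$. If $e\in V'\cap\inte S$, then
$C+B_R-a\subset C-re$ for some $r$, and $(C-re)\cap V'=(C\cap V')-re$. The same
applies to $-C$.
\end{proof}

For an admissible pair let $Z$ be the set of all $p\in S^*$ of the form
\begin{equation}\label{Z}
p=\lim p_j,\qquad p_j\in\supp\tilde F_j,\qquad F_j\in\FF_{\delta_j},\qquad
\delta_j\to0.
\end{equation}
Since $\FF_\delta$ is invariant under reflection, the set of all limits
(\ref{Z}) is $Z\cup-Z$. Rescaling shows that $Z$ is a closed cone, and that it
has the following property.
\begin{itemize}
\item[($*$)] If $F_j\in\FF_\delta$ with fixed $\delta$, $p_j\in\supp\tilde F_j$ and
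$|p_j|\to\infty$, then all accumulation points of $p_j/|p_j|$ lie in $Z\cup-Z$.
\end{itemize}
The next lemma is a counterpart of the additivity of the spectrum.

\begin{lm}\label{cone}
$Z$ is convex, and $C^*\subset Z\subset S^*$.
\end{lm}
\begin{proof}
Let $p,p'\in Z\setminus\{0\}$. For arbitrarily small $\delta$ there are
$F,F'\in\FF_\delta$ and points $k,k'$ as near to $p,p'$ as we wish with
$\tilde F(k)\tilde F'(k')\neq0$. Fix $e\in\inte S$. A smooth cutoff in the
variable $p\cdot e/\delta$ splits $F=F_+-F_-$ into Schwartz functions with
$\supp\tilde F_\pm\subset\pm S^*+B_{c\delta}$, where $c$ depends only on $S$ and
$e$. Split $F'$ in the same way and put
\begin{equation}
G_a(x)=F_+(x+a)F'_+(x)-F_-(x+a)F'_-(x).
\end{equation}
This vanishes wherever $F(x+a)$ and $F'(x)$ both vanish, so $G_a\in\FF_{2c\delta}$.
For small $\delta$ the second term does not contribute to $\tilde G_a(k+k')$, and
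\begin{equation}
\tilde G_a(k+k')=\int e^{il\cdot a}\tilde F_+(l)\tilde F'_+(k+k'-l)\,dl .
\end{equation}
The integrand is nonzero at $l=k$, so the integral is nonzero for some $a$.
Hence $p+p'\in Z$.

It remains to show $Z^*\subset C$. Suppose not. The connected set
$\inte Z^*\setminus\{0\}$ then meets both $C$ and its complement. It therefore
contains a point $y\notin C\cup-C$. The function $p\mapsto p\cdot y$ takes both
signs on $\inte C^*$, so it has a zero there. The kernel of this zero is a
hyperplane $H\ni y$ with $H\cap C=\{0\}$.

Let $F$ be a commutator function. By ($*$) and $y\in\inte Z^*$ we have
$|p\cdot y|\geq c_1|p|-c_2$ on $\supp\tilde F$, with $c_1>0$. For any $a$ the
restriction of $F(a+\cdot)$ to $H$ has compact support, so its Fourier transform
is entire. This transform vanishes on
$\{k\in H^*:|k\cdot y|<c_1|k|-c_2\}$, an open set that is not empty because
$\dim H\geq2$. Thus $F(a)=0$ for all $a$, contrary to admissibility.
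\end{proof}

\section{Analytic continuation in two variables}

Call a Schwartz function $\nu(\alpha,\beta)$ on $\RR^2$ {\it causal} if its
Fourier transform is supported in $\{s,t\geq-R\}\cup\{s,t\leq R\}$ for some $R$.
If $F$ is a commutator function and $k_1,k_2\in C^*$ are linearly independent,
then
\begin{equation}\label{slice}
\nu(\alpha,\beta)=\tilde F(\alpha k_1+\beta k_2+p_\perp)
\end{equation}
is causal for every $p_\perp\in V^*$. Indeed, its Fourier transform is an
integral of $e^{-ip_\perp\cdot x}F(x)$ over the fibres of
$x\mapsto(k_1\cdot x,k_2\cdot x)$.

Splitting the Fourier transform into two parts we can write $\nu=G_+-G_-$. Here
$G_\pm$ is holomorphic for $\pm\im\alpha>0$, $\pm\im\beta>0$, and continuous up
to the boundary. We shall use the edge of the wedge theorem and Bochner's
theorem that a function holomorphic in a connected tube extends to its convex
hull \cite{V}. The first lemma is a classical consequence of the two.

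\begin{lm}\label{hex}
Let $\nu$ be causal and vanish on $I\times J=(a_0,a_1)\times(b_0,b_1)$. Put
\begin{equation}
w_1=\log\frac{\alpha-a_0}{a_1-\alpha},\qquad w_2=\log\frac{\beta-b_0}{b_1-\beta}.
\end{equation}
Then $G_+$ and $G_-$ have a common holomorphic extension to the domain
\begin{equation}\label{hexagon}
|\im w_1|<\pi,\qquad|\im w_2|<\pi,\qquad|\im w_1-\im w_2|<\pi .
\end{equation}
This domain contains the product of the discs with diameters $I$ and $J$.
\end{lm}
\begin{proof}
In the variables $w$ the functions $G_\pm$ are holomorphic in the tubes over
$\pm(0,\pi)^2$, and their boundary values agree on all of $\RR^2$. The edge of
the wedge theorem joins them in a neighbourhood of $\RR^2$, which by translation
invariance of the geometry can be taken to be a tube. The convex hull of the two
squares is the hexagon (\ref{hexagon}). The discs correspond to
$|\im w_i|<\pi/2$.
\end{proof}

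\begin{lm}\label{two}
Let $\nu$ be causal and vanish on two rectangles $(a,a_i)\times(b,b_i)$, $i=1,2$,
with a common lower corner. In the variables
\begin{equation}\label{XY}
X=(\alpha-a)^{-1},\qquad Y=(\beta-b)^{-1}
\end{equation}
it then vanishes on the convex hull of their union.
\end{lm}
\begin{proof}
In these variables the two products of discs are the tubes
\[
\re X>(a_i-a)^{-1},\qquad\re Y>(b_i-b)^{-1}.
\]
Their intersection is convex and meets the domain of $G_+$, so the two extensions
given by Lemma \ref{hex} agree on it. Bochner's theorem extends the resulting
function $G$ to the convex hull of the tubes. The intersection of this hull with
the domain of $G_\pm$ is convex, so $G=G_\pm$ there. At the real points of the
hull the boundary values of $G_+$ and $G_-$ therefore coincide.
\end{proof}

\section{Boosts for a fixed wedge}

We next show that the support of a causal function is almost boost invariant if
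it lies almost in the light cone. Two facts about the analytic wave front set
$WF_A$ are needed.
\begin{itemize}
\item[(W1)] If an open disc is disjoint from $\supp\nu$ and has a point
$q\in\supp\nu$ on its boundary, then both normals of the disc at $q$ belong to
$WF_A(\nu)$ over $q$ (\cite{Ho}, Theorem 8.5.6).
\item[(W2)] Let $\Gamma$ be an open convex cone, and let $G$ be holomorphic for
real parts near $q$ and small imaginary parts in $\Gamma$. Then $G$ has a
boundary value as a hyperfunction. It is the usual one if $G$ is continuous up to
the boundary, it does not change when $\Gamma$ is made smaller, and its analytic
wave front set lies in $\Gamma^*$ (\cite{Ho}, Theorem 9.3.3).
\end{itemize}
A unit vector as in (W1) will be called a {\it normal} of $\supp\nu$ at $q$.

\begin{lm}\label{normal}
Let $M\geq10$, $0\leq\eps\leq M^{-2}$ and $\delta>0$. Suppose that $\nu$ is causal
with support in $T\cup-T$, where
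\[
T=\{\alpha+\eps\beta\geq-\delta,\ \beta+\eps\alpha\geq-\delta\}.
\]
Then every normal $(\xi,\eta)$ of $\supp\nu$ at a point $q=(\alpha,\beta)$
satisfies
\begin{equation}\label{tang}
|\alpha\xi-\beta\eta|\leq c\,(|q|/M+\delta)
\end{equation}
with a universal constant $c$.
\end{lm}
\begin{proof}
By (W1) and (W2), applied to the quadrant, we may assume $\xi,\eta\geq0$. By
reflection we may assume $q\in T$. Put $\lambda=|q|+\delta M$. Since the
hypotheses are symmetric in $\alpha$ and $\beta$, it is enough to prove
$\beta\eta-\alpha\xi\leq c\lambda/M$.

From $q\in T$ we get $\alpha>-2\lambda/M$, so the claim is clear if
$\beta\leq2\lambda/M$. Otherwise consider
\[
I=(a_0,a_1)=(-\lambda M,-2\lambda/M),\qquad J=(b_0,b_1)=(2\lambda/M,\lambda M).
\]
On $I\times J$ we have $\alpha+\eps\beta<-\delta$ and $\beta+\eps\alpha>\delta$, so
$\nu$ vanishes there and Lemma \ref{hex} applies. At $q$ we have $\alpha>a_1$ and
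$\beta\in J$. Near $q$, and for $\pm\im\alpha>0$, we can write
\[
w_1-w_2=\pm i\pi-\Phi,\qquad
\Phi=\log\frac{\alpha-a_1}{\alpha-a_0}+\log\frac{\beta-b_0}{b_1-\beta},
\]
where $\Phi$ is holomorphic near $q$ and real at real points. By (\ref{hexagon}),
$G_\pm$ extends near $q$ to the set $\pm\im\alpha>0$, $\pm\im\Phi>0$. The
derivatives of $\Phi$ at $q$ are positive, and
\begin{align*}
\frac1{\Phi_\alpha}&=\frac{(\alpha-a_0)(\alpha-a_1)}{a_1-a_0}=\alpha+O(\lambda/M),\\
\frac1{\Phi_\beta}&=\frac{(\beta-b_0)(b_1-\beta)}{b_1-b_0}=\beta+O(\lambda/M).
\end{align*}
Apply (W2) to closed subcones of
$\pm\{y_1>0,\ \Phi_\alpha y_1+\Phi_\beta y_2>0\}$. It shows that $(\xi,\eta)$
lies in the convex cone generated by $(1,0)$ and $(\Phi_\alpha,\Phi_\beta)$. Thus
$\eta/\Phi_\beta\leq\xi/\Phi_\alpha$, which gives the claim.
\end{proof}

Now let $k_1,k_2\in C^*$ and $\ell_1,\ell_2\in V$ satisfy
$k_i\cdot\ell_j=\delta_{ij}$. The wedge $W=\{k_1\cdot x>0>k_2\cdot x\}$ does not
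meet $C\cup-C$. Every momentum can be written as
$p=\alpha k_1+\beta k_2+p_\perp$ with $\alpha=p\cdot\ell_1$ and
$\beta=p\cdot\ell_2$. The boosts of $W$ are
\begin{equation}\label{boost}
\Lambda_\theta p=e^\theta\alpha k_1+e^{-\theta}\beta k_2+p_\perp .
\end{equation}

\begin{proposition}\label{wedge}
Suppose that $\ell_1+\eps\ell_2$ and $\ell_2+\eps\ell_1$ belong to $S$, where
$\eps\geq0$. Then, for $F\in\FF_\delta$ and $p\in\supp\tilde F$,
\begin{equation}\label{est}
\dist(\Lambda_\theta p,\supp\tilde F)\leq c\,e^{c|\theta|}(\sqrt\eps\,|p|+\delta).
\end{equation}
For a vacuum $(S,C)$-net and $p\in\Sp$,
\begin{equation}\label{estvac}
\dist(\Lambda_\theta p,\Sp\cup-\Sp)\leq c\,e^{c|\theta|}\sqrt\eps\,|p| .
\end{equation}
The constant $c$ depends only on bounds for the norms of $k_i$ and $\ell_i$.
\end{proposition}
\begin{proof}
For $\eps>1/100$ the estimates are trivial, since $p$ itself is near enough. By
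continuity we may assume $\tilde F(p)\neq0$. The slice (\ref{slice}) through $p$
satisfies the hypotheses of Lemma \ref{normal}, with $\delta$ replaced by
$c\delta$, for every $M\geq10$ with $\eps\leq M^{-2}$.

Working in this slice, put $p_\theta=(e^\theta\alpha,e^{-\theta}\beta)$ and
$D(\theta)=\dist(p_\theta,\supp\nu)$. The function $D$ is locally Lipschitz and
$D(0)=0$. Suppose that $D$ is positive and differentiable at $\theta$, and let
$q$ be a point of $\supp\nu$ nearest to $p_\theta$. Then $n=(p_\theta-q)/D$ is a
normal at $q$. With $\sigma={\rm diag}(1,-1)$ we have
\[
D'=n\cdot\sigma p_\theta=n\cdot\sigma q+D\,n\cdot\sigma n .
\]
By (\ref{tang}) and $|q|\leq|p_\theta|+D$ it follows that
$|D'|\leq c(|p_\theta|/M+\delta+D)$. Gronwall's inequality gives (\ref{est}) if we
take $M=\eps^{-1/2}$, or let $M\to\infty$ when $\eps=0$.

To obtain (\ref{estvac}), apply (\ref{est}) to regularizations of (\ref{vac}) and
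let $\delta\to0$.
\end{proof}

For a vacuum net with $\eps=0$ the boosts have a modular interpretation. The
translations along $\ell_1$ and $-\ell_2$ map $W$ into itself and have
semibounded generators. By Borchers' theorem \cite{B2} the modular group of the
algebra of $W$ acts on the translations by the transposes of (\ref{boost}).
This argument is lost for $\eps>0$, because the generators need no longer be
semibounded. Proposition \ref{wedge} shows how much of its conclusion survives.

\section{Lorentz invariance from finitely many wedges}

We say that $S$ and $C$ {\it touch in $d$ directions} if there is a basis
$\ell_1,\dots,\ell_d$ of $V$ with
\begin{equation}\label{touch}
\ell_i\in S\cap\partial C,\qquad\ell_i+\ell_j\in\inte C\quad\text{for }i\neq j.
\end{equation}
The second condition is automatic if one of the cones is strictly convex.

\begin{proposition}\label{contact}
Let $(S,C)$ be admissible, and suppose that the cones touch in $d$ directions.
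Then there is a Lorentz cone $Q$ with $S\subset Q\subset C$ such that the
following holds for every $(S,C)$-net.
\begin{itemize}
\item[(i)] If $A,B$ are local, $[A,B(x_j)]\neq0$ and $|x_j|\to\infty$, then all
accumulation points of $x_j/|x_j|$ lie in $Q\cup-Q$.
\item[(ii)] For a vacuum net, $\Sp$ lies in $Q^*$ and is invariant under the
Lorentz group of $Q$.
\end{itemize}
\end{proposition}
\begin{proof}
Choose $k_i\in C^*\setminus\{0\}$ with $k_i\cdot\ell_i=0$, and put
$m_{ij}=k_i\cdot\ell_j$. By (\ref{touch}), $m_{ij}>0$ for $i\neq j$. Proposition
\ref{wedge} applies with $\eps=0$ to the vectors $\ell_i,\ell_j$ and the
functionals $k_j/m_{ji},k_i/m_{ij}$. The boosts are the transposes of
$\exp(\theta X_{ij})$, where
\begin{equation}
X_{ij}x=\frac{k_j\cdot x}{m_{ji}}\,\ell_i-\frac{k_i\cdot x}{m_{ij}}\,\ell_j .
\end{equation}
By (\ref{Z}) and (\ref{est}) they preserve $Z\cup-Z$, and by continuity in
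$\theta$ they preserve $Z$. So $Q=Z^*$ is invariant under all
$\exp(\theta X_{ij})$. By Lemma \ref{cone} it is a proper cone between $S$ and
$C$. We show that these two properties determine $Q$.

For distinct $i,j,l$ the function $k_l\cdot\exp(\theta X_{ij})\ell_l$ is
nonnegative and vanishes at $\theta=0$. So does its derivative, which means
\begin{equation}\label{cocycle}
m_{ij}m_{jl}m_{li}=m_{ji}m_{il}m_{lj}.
\end{equation}
Rescale $k_2,\dots,k_d$ so that $m_{j1}=m_{1j}$. Then (\ref{cocycle}) with $l=1$
shows that $m$ is symmetric. Define a symmetric bilinear form by
$g(\ell_i,\ell_j)=m_{ij}$, and put $(u\wedge v)x=g(v,x)u-g(u,x)v$. We have
$k_i=g(\ell_i,\cdot)$ and $m_{ij}X_{ij}=\ell_i\wedge\ell_j$. The Lie algebra of
the group of linear automorphisms of $Q$ therefore contains all $u\wedge v$.

If $g(u,\cdot)=0$ for some $u\neq0$, then $u\wedge\ell_1$ generates the shears
$x\mapsto x+\theta(k_1\cdot x)u$, and $Q$ contains a line. So $g$ is
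nondegenerate, and $Q$ is invariant under $SO_0(g)$. The form is indefinite,
since $\ell_1$ is a null vector. If its signature contained each sign at least
twice, then the orbit of $\ell_1$ would contain $-\ell_1$, which is impossible.
Hence $g$ is Lorentzian up to sign. Now $Q$ contains the orbit of $\ell_1$, which
is one half of the null cone, and $g(\Lambda\ell_1,\cdot)\geq0$ on $Q$ for all
$\Lambda\in SO_0(g)$. It follows that $Q$ is the convex hull of this orbit.

For (i) apply Lemma \ref{cone} and Proposition \ref{wedge} to the pair
$(C^*,S^*)$, with the roles of $k_i$ and $\ell_i$ exchanged. The cone (\ref{Z}) of
this pair is a proper cone between $S$ and $C$, invariant under the same maps
$\exp(\theta X_{ij})$. So it equals $Q$. If $[A,B(x_j)]\neq0$, then a regularized
matrix element as in Lemma \ref{adm} is nonzero within distance $1$ of $x_j$, and
it satisfies (\ref{supp}) with $R$ independent of $j$. Now use ($*$).

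For (ii), (\ref{estvac}) and continuity in $\theta$ show that $\Sp$ is invariant
under the boosts, and these generate the Lorentz group of $Q$. A Lorentz
invariant subset of the proper cone $S^*$ lies in $Q^*$.
\end{proof}

\section{The shape of the light cone}

We now drop the assumption that the cones touch. In three dimensions there is a
complete answer.

\begin{proposition}\label{three}
If $d=3$ and $(S,C)$ is admissible, then there is a Lorentz cone $Q$ with
$S\subset Q\subset C$.
\end{proposition}
\begin{proof}
Fix $e\in\inte S$. The cones $C^*\subset S^*$ cut the plane $p\cdot e=1$ in convex
bodies $\Gamma\subset\Sigma$. Suppose that no ellipse lies between them. Taking an
interior point of $\Gamma$ as the origin of this plane, let $\tau$ be the
largest number for which a solid ellipse $E=\{q_0\geq0\}$ satisfies
$\tau\Gamma\subset E\subset\tau^{-1}\Sigma$. The maximum exists by compactness,
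and $0<\tau<1$. The contact sets
\[
A=\partial E\cap\tau\Gamma\subset\inte\Gamma,\qquad
B=\partial E\cap\partial(\tau^{-1}\Sigma)
\]
are compact, and $B$ does not meet $\Sigma$.

There are six points on $\partial E$ that belong alternately to $A$ and $B$.
Otherwise some product $q_1$ of at most two affine functions would be positive
on $A$ and negative on $B$. For small $s>0$ the polynomial $q_0+sq_1$ would be
positive on $\tau\Gamma$ and negative on $\partial(\tau^{-1}\Sigma)$, and $\tau$
could be increased.

Call these points $p_1,p_2,p_3\in A$ and $q^1,q^2,q^3\in B$, with $q^i$ on the arc
opposite to $p_i$. Write momenta as $\alpha p_1+\beta p_2+\gamma p_3$. After
multiplying the $p_i$ by positive numbers, the cone over $\partial E$ has the
equation $\alpha\beta+\beta\gamma+\gamma\alpha=0$. The $i$-th coordinate of $q^i$
is negative and the other two are positive.

We pass to the plane $\gamma=1$, with coordinates $u=\alpha+1$ and $v=\beta+1$.
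The cone meets it in the hyperbola $uv=1$, and $p_3$ is the point $(1,1)$. The
line $\RR q^i$ meets it in a point $(u_i,v_i)$ of this hyperbola. These three
points lie outside $S^*\cup-S^*$, and the signs of the coordinates of the $q^i$
give
\[
u_3<0<u_1<1<u_2 .
\]
The rectangles $[u_3,u_i]\times[v_3,v_i]$, $i=1,2$, do not meet $S^*\cup-S^*$
either. For if one of their points were in $S^*$, we could add nonnegative
multiples of $p_1,p_2\in S^*$ and conclude that $(u_i,v_i)\in S^*$. If it were in
$-S^*$, subtraction would give $(u_3,v_3)\in-S^*$.

By compactness we may move the upper corners slightly upwards in both
coordinates, and let $\gamma$ vary near $1$, while keeping a distance greater
than some $\delta>0$ from $S^*\cup-S^*$. For every $F\in\FF_\delta$ and every such
$\gamma$, the causal function $\tilde F(\alpha p_1+\beta p_2+\gamma p_3)$ then
vanishes on the two enlarged rectangles. In the variables $X=(u-u_3)^{-1}$ and
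$Y=(v-v_3)^{-1}$ the hyperbola becomes the straight line
\[
1+u_3X+v_3Y=0 .
\]
Thus $(1,1)$ lies on the segment between $(u_1,v_1)$ and $(u_2,v_2)$, and hence in
the interior of the convex hull of the enlarged rectangles. By Lemma \ref{two},
all $\tilde F$ with $F\in\FF_\delta$ vanish in a fixed neighbourhood of $p_3$. So
$p_3\notin Z$. Since $p_3\in C^*$, this contradicts Lemma \ref{cone}.
\end{proof}

For general $d$ choose a time coordinate $x_0\in\inte C^*$. Let $K\subset L$ be the
sections of $S\subset C$ at $x_0=1$. They are the sets of stable and of causal
velocities. Choose the space coordinates so that the centroid of $K$ is the zero
velocity. We call the cones {\it $\eps$-close} if, for some such choice,
\begin{equation}
L\subset(1+\eps)K .
\end{equation}

\begin{proposition}\label{close}
There are $\eps_d>0$ and $c_d$, depending only on $d$, with the following
property. If $(S,C)$ is admissible and the cones are $\eps$-close with
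$0\leq\eps\leq\eps_d$, then there is an ellipsoid $E$ with
$K\subset E\subset(1+c_d\eps)K$. Moreover, in suitable linear coordinates
\begin{equation}\label{round}
V^+_{1-c_d\eps}\subset S\subset C\subset V_1^+ .
\end{equation}
\end{proposition}
\begin{proof}
Put $n=d-1$. All constants below depend only on $n$. Since the centroid is $0$ we
have $-K\subset nK$. By John's theorem for $K\cap-K$ we may therefore assume
$B_1\subset K\subset B_{n^{3/2}}$. For a convex body with gauge function $h$ define
\[
l_h(v)=\tfrac12\big(h(v)-h(-v)\big),\qquad q_h(v)=h(v)h(-v),
\]
so that $h=l_h+(l_h^2+q_h)^{1/2}$. An ellipsoid with $0$ in its interior has the
form $\{q+2l\leq1\}$, with $l$ linear and $q$ positive definite quadratic. For its
gauge function $l_h=l$ and $q_h=q$.

Now let $h$ be the gauge function of $K$. By Lemma \ref{adm}(ii) and Proposition
\ref{three}, every plane $\Pi$ through $0$ contains an ellipse between $K\cap\Pi$
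and $(1+\eps)K\cap\Pi$. Every line lies in such a plane. So on every line segment
in the cube $[-1,1]^n$ both $l_h$ and $q_h$ are within $O(\eps)$ of polynomials
of degree at most two.

Let $f$ be one of these two functions, and $k\in\{1,2\}$ its degree of
homogeneity. Let $I_j$ be Lagrange interpolation in the $j$-th variable at the
nodes $-1,0,1$. In the supremum norm on the cube $I_j$ is bounded and
$\|f-I_jf\|=O(\eps)$. Hence the polynomial $P=I_1\cdots I_nf$, of degree at most
$2n$, satisfies $\|f-P\|=O(\eps)$. If $P_m$ are its homogeneous parts, then
$f(v/2)=2^{-k}f(v)$ implies
\[
\Big\|\sum_m(2^{-m}-2^{-k})P_m\Big\|=O(\eps).
\]
All norms on the polynomials of degree at most $2n$ are equivalent, so
$\|P_m\|=O(\eps)$ for $m\neq k$.

We have found a linear $l$ and a quadratic $q$ with $l_h=l+O(\eps)|v|$ and
$q_h=q+O(\eps)|v|^2$. For small $\eps$ the form $q$ is positive definite, with a
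uniform lower bound. So $h$ agrees up to a factor $1+O(\eps)$ with the gauge
function of the ellipsoid $\{q+2l\leq1\}$. A dilation of this ellipsoid is the
required $E$. An affine map of the velocities is a linear change of coordinates
on $V$. The one that takes $(1+\eps)E\supset L$ to the unit ball gives
(\ref{round}), after enlarging $c_d$.
\end{proof}

Translation invariance is not essential for the shape of the cone. Consider a
hermitian quantum field on a manifold that carries a field of proper cones. Let
${\cal W}$ be the two point function of a state in a chart around a point $a$,
and let $C$ be the cone at $a$. Condition (a) below holds if the cone field is
continuous and strongly causal, and the field commutes at points that no causal
curve joins. Condition (b) is a weak form of the microlocal spectrum condition
\cite{R}, \cite{BFK}. The sign convention in it plays no role.

\begin{proposition}\label{curved}
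Let ${\cal W}$ be a distribution near $(a,a)\in V\times V$ with
${\cal W}(\bar f,f)\geq0$, and let $C$ be a proper cone. Suppose that
\begin{itemize}
\item[(a)] for each proper cone $C'$ with $C\setminus\{0\}\subset\inte C'$ we have
${\cal W}(x,y)={\cal W}(y,x)$ for $x,y$ sufficiently near $a$ and
$x-y\notin C'\cup-C'$;
\item[(b)] every $(k,k')$ in the wave front set of ${\cal W}$ over $(a,a)$ has
$k\in C^*$.
\end{itemize}
Then either ${\cal W}$ is smooth near $(a,a)$, or $C$ is a Lorentz cone.
\end{proposition}
\begin{proof}
Suppose that ${\cal W}$ is not smooth near $(a,a)$. Let $K$ be the section of $C$,
with centroid $0$, and let $S'$ and $C'$ be the cones over $(1-s)K$ and $(1+s)K$.
We show that $(S',C')$ is admissible for all small $s>0$. By Proposition
\ref{close}, $K$ is then a limit of ellipsoids and hence an ellipsoid.

Choose a real test function $\chi$ with $\chi(a)\neq0$ and small support. Put
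$f_k=\chi e^{ik\cdot x}$ and $\rho(k)={\cal W}(\bar f_k,f_k)$. This function is
nonnegative, continuous and polynomially bounded. By (b) it decreases rapidly
outside $S'^*$. By (a) the Fourier transform of $\rho(k)-\rho(-k)$ is supported in
$C'\cup-C'$. Not all moments of $\rho$ are finite, since otherwise the inequality
$|{\cal W}(\bar f_k,f_l)|^2\leq\rho(k)\rho(l)$ would make
$(\chi\otimes\chi){\cal W}$ smooth. Multiplying $\rho$ by a power of $|k|^2$
preserves these properties. We may thus assume that
\[
r_j=\int_{2^j\leq|k|<2^{j+1}}\rho(k)\,dk\qquad\text{satisfies}\qquad
\kappa=\limsup_{j\to\infty}j^{-1}\log_2r_j\in[2,\infty).
\]

We select scales by the method of P\'olya peaks. Put $b_j=2^{-\kappa j}r_j$. Then
$b_j\leq c\,2^{j/2}$ for all $j\geq0$, and $b_l\geq2^{-l/4}$ for infinitely many
$l$. For such an $l$ let $j$ maximize $2^{-|j-l|}b_j$. Then
\begin{equation}\label{peak}
b_i\leq2^{|i-j|}b_j\quad\text{for all }i\geq0,\qquad b_j\geq2^{|j-l|}b_l .
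\end{equation}
The second inequality gives $j\geq l/2-c'$, and therefore
$r_j\geq2^{2j-l/4}\to\infty$ as $l\to\infty$.

Along these $j$ consider the measures
$\rho_j(A)=r_j^{-1}\int_{2^jA}\rho(k)\,dk$. By (\ref{peak}) the shell
$2^m\leq|k|<2^{m+1}$ has mass at most $2^{\kappa m+|m|}$ for $m\geq-j$, and it has
mass $1$ for $m=0$. The masses of the ball $|k|<2^{-j}$ and of the complement of
$S'^*$ tend to zero. A subsequence thus converges, as tempered distributions, to
a positive measure $\rho_\infty$ on $S'^*$ that is not concentrated at $0$. The
distribution $\rho_\infty(k)-\rho_\infty(-k)$ is nonzero, and its Fourier
transform is supported in $C'\cup-C'$. Regularization gives a nonzero
commutator function.
\end{proof}

The examples below show that the hypotheses and the estimate for the spectrum
cannot be improved in the obvious ways.
\medskip

\noindent{\large\bf Examples}
\medskip

1. The free scalar field of a Lorentz cone $Q$ defines a vacuum $(S,C)$-net
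whenever $S\subset Q\subset C$. The tensor product of the free fields of two
Lorentz cones with overlapping interiors is a vacuum net for $S=Q_1\cap Q_2$ and
$C=Q_1+Q_2$. In general neither of these cones is quadratic, so some relation
between $S$ and $C$ is needed.
\medskip

2. In Example 1 take equal masses $m>0$, $Q_1=V_1^+$ and
\[
Q_2=\{x_0\geq(x_1^2/4+x_2^2+\dots+x_{d-1}^2)^{1/2}\}.
\]
Then $S=Q_1$ and $C=Q_2$ touch along all null rays with $x_1=0$, and these span a
hyperplane. Near $(m,\vec0)$ the spectrum consists of two different mass shells
through this point, so it is not invariant under any Lorentz group. Hence $d-1$
directions do not suffice in Proposition \ref{contact}.
\medskip

3. Take the charged free field of mass $m>0$ for $C=V_1^+$, with charge operator
$N$, and replace $U(x)$ by $U(x)e^{ibx_1N}$, where $b>0$. This is again a
translation covariant local net with a vacuum. The mass shells of particle and
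antiparticle are shifted by $\pm b\vec e_1$. On them
\[
|\vec p\,|\leq|\vec p\mp b\vec e_1|+b\leq p_0\,(1+b^2/m^2)^{1/2},
\]
so we may take $S=V_r^+$ with $r=(1+b^2/m^2)^{-1/2}$. The cones are $\eps$-close
with $\eps=b^2/2m^2$. The spectrum contains
$p=(m\cosh1,(m\sinh1+b)\vec e_1)$, and the boost of rapidity $-1$ takes $p$ to a
point with energy $m-b\sinh1$. Every nonzero point of the spectrum has energy at
least $m$. For small $b$ the boosted point is thus at distance at least
$b=m\sqrt{2\eps}$ from the spectrum.
\medskip

\noindent{\it Remark.} Lorentz covariance of the algebras is not asserted, and it
can fail even for $S=C$ \cite{Y}. Once the cone is known to be quadratic, the
criteria of \cite{BDFS} and \cite{GY} become applicable. For $d\geq4$, and cones
that neither touch nor are close, we obtain only the condition that a Lorentz
cone lies between them in each three dimensional subspace meeting $\inte S$. We
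make no claim that these fit into a single cone.
\medskip

The results on nets can now be stated together.

\begin{thm}\label{main}
Let $S\subset C$ be proper cones in dimension $d\geq3$, and suppose that a
noncommutative $(S,C)$-net is given.
\begin{itemize}
\item[(i)] If $S=C$, then $C$ is a Lorentz cone.
\item[(ii)] If the cones are $\eps$-close with $\eps\leq\eps_d$, then
$V^+_{1-c_d\eps}\subset S\subset C\subset V^+_1$ in suitable linear coordinates.
For a vacuum net and every Lorentz transformation $\Lambda$ in these coordinates,
\[
\dist(\Lambda p,\Sp)\leq c_\Lambda\sqrt\eps\,|p|\qquad\text{for all }p\in\Sp .
\]
Here $\eps_d>0$ and $c_d$ depend only on $d$, and $c_\Lambda$ only on $d$ and
$\Lambda$. The exponent $1/2$ is optimal.
\item[(iii)] If the cones touch in $d$ directions, then there is a Lorentz cone
$Q$ between them such that the supports of all commutators are asymptotically
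confined to $Q\cup-Q$. For a vacuum net the spectrum lies in $Q^*$ and is
invariant under the Lorentz group of $Q$.
\end{itemize}
For $d=3$ a noncommutative $(S,C)$-net exists if and only if a Lorentz cone lies
between $S$ and $C$.
\end{thm}
\begin{proof}
By Lemma \ref{adm} the pair is admissible. Proposition \ref{close} gives the
first part of (ii), and for $\eps=0$ it gives (i). Statement (iii) is Proposition
\ref{contact}. The last statement follows from Proposition \ref{three} and
Example 1.

For the spectrum in (ii), let $\vec e$ be a unit vector and put
$\ell_{1,2}=(1,\pm\vec e)$ and $k_{1,2}=\frac12(1,\pm\vec e)$. By (\ref{round}),
Proposition \ref{wedge} applies with $c_d\eps$ in place of $\eps$. If
$|\theta|\leq1$ and $\eps_d$ is small enough, then $(\Lambda_\theta p)_0\geq|p|/10$
for all $p\in S^*$. The point near $\Lambda_\theta p$ provided by (\ref{estvac})
then lies in $\Sp$ and not in $-\Sp$. Every $\Lambda$ is a finite product of such
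boosts, and iteration gives the estimate. Example 3 shows that the exponent
cannot be increased.
\end{proof}

\end{document}
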